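\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\operatorname{E}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\LCA}{\mathsf{LCA}}
\newcommand{\eps}{\varepsilon}
\title{The Complexity of $(\deg+1)$-List Coloring\\ in Centralized Local Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the query complexity of $(\Delta+1)$-coloring in the centralized local computation model, up to a polylogarithmic factor.
\begin{description}
\item[Upper Bound:] We give a randomized algorithm that reports the color of any vertex after $\Delta\cdot\log^{O(1)}n$ queries. It solves the more general $(\deg+1)$-list coloring problem, and it opens only $\log^{O(1)}n$ adjacency lists, however large $\Delta$ is. The previous bound was $\Delta^{O(1)}\cdot\log n$ with an unspecified exponent, due to Chang, Fischer, Ghaffari, Uitto, and Zheng [PODC'19] for $(\Delta+1)$-list coloring and to Ghaffari [FOCS'22] for $(\deg+1)$-list coloring.
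\item[Lower Bound:] We show that $\Omega(\Delta)$ queries are necessary, even if $n/1000$ colors may be used.
\end{description}
\end{abstract}

\section{Introduction, Related Work, and Our Results}

Chang, Fischer, Ghaffari, Uitto, and Zheng~\cite{CFGUZ} studied $(\Delta+1)$-list coloring in the congested clique, in massively parallel computation, and in centralized local computation. Their $O(1)$-round bound for the congested clique is optimal, and it has since been achieved deterministically for $(\deg+1)$-list coloring~\cite{CCDM}. Their bound for local computation left the exponent of $\Delta$ open. We show that the right exponent is one.

\paragraph{$(\Delta+1)$-coloring and $(\deg+1)$-list Coloring.}
The input is an $n$-vertex graph of maximum degree $\Delta\ge1$ in which each vertex $v$ has a palette $\Psi(v)$ of at least $\deg(v)+1$ colors. Each vertex must receive a color from its palette, and adjacent vertices must receive different colors. In $(\Delta+1)$-list coloring all palettes have size $\Delta+1$, and in $(\Delta+1)$-coloring they all equal $\{1,\dots,\Delta+1\}$.

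\paragraph{Model.}
We use local computation algorithms ($\LCA$s)~\cite{RTVX,ARVX} with the input access of~\cite{CFGUZ}. A query names a vertex and returns its degree, its $i$th neighbor, or its palette. Asked about a vertex $v$, the algorithm makes queries and outputs a color for $v$. Different runs share a read-only random tape and nothing else. Their outputs must together form a proper coloring. The complexity is the maximum number of queries in one run.

\paragraph{State of the Art for Coloring.}
The algorithm of~\cite{CFGUZ} makes $\Delta^{O(1)}\cdot O(\log n)$ queries. Ghaffari~\cite{Gha22} obtained the same bound for maximal independent set, and hence for $(\deg+1)$-list coloring. He also asked whether the dependence on $\Delta$ for maximal independent set can be made linear or quadratic. To our knowledge, no smaller polynomial dependence was known for these coloring problems. The deterministic $\LCA$ of~\cite{FHK} makes $\Delta^{\widetilde O(\sqrt\Delta)}\log^*n$ queries. Simulating the recent $O(\sqrt\Delta+\log^*n)$-round algorithm of~\cite{FK26} is still exponential in $\sqrt\Delta$.

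Palette sparsification~\cite{ACK,HKNT} restricts each vertex to polylogarithmically many random colors, but it does not by itself give an $\LCA$. The algorithm of~\cite{FGHKN} for the sparsified instance looks at distance $O(\log^2\Delta)$ when $\Delta$ is large, and the same paper shows that distance $\Omega(\log\Delta/\log\log n)$ is necessary there.

\paragraph{Our Results.}

\begin{theorem}\label{thm:main}
There is an $\LCA$ for $(\deg+1)$-list coloring with query complexity $\Delta\cdot\log^{O(1)}n$ and success probability $1-1/\operatorname{poly}(n)$. Each run reads the adjacency lists of $\log^{O(1)}n$ vertices, and the palettes of these vertices and their neighbors.
\end{theorem}

The proof occupies Sections~\ref{sec:dec}--\ref{sec:rest}. For $(\Delta+1)$-coloring there are no palettes to read. So in the variant of the model where one probe returns a whole adjacency list, $\log^{O(1)}n$ probes suffice for every $\Delta$.

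\begin{theorem}\label{thm:lb}
Let $2\le\Delta\le n/4$. An $\LCA$ that, with probability at least $1/2$, properly colors any given $n$-vertex graph of maximum degree $\Delta$ with at most $n/1000$ colors has query complexity greater than $\Delta/10$.
\end{theorem}

The proof is in Section~\ref{sec:lb}. Thus all three coloring problems have complexity $\Delta$, up to a factor $\log^{O(1)}n$, whenever $\Delta+1\le n/1000$. We do not determine this factor, and our exponent of $\log n$ is large. When $\Delta$ is a small power of $\log n$ or less, the earlier algorithms remain better.

\section{Technical Overview: Tools and New Ingredients}

\paragraph{Notes and Notations.}
Assume that $n$ is large. Write $d_v=|\Psi(v)|$, discarding colors so that $d_v\le n$. Set
\[
L=\lceil\log^2n\rceil,\quad \Lambda=L^9,\quad p=L^{-15},\quad \eps=L^{-40},\quad s=1/\eps,\quad \delta=\eps^3,\quad \sigma=\delta p^2/L^4,\quad D=\sigma^{-5}.
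\]
Vertices with $d_v<D$ are deleted until the last step. The open and closed neighborhoods $N(v)$ and $N[v]$ refer to the remaining graph, so $|N[v]|\le d_v$ and $d_v\ge D$. In a partial coloring, a color of $\Psi(v)$ is \emph{available} if no neighbor has it. The \emph{slack} of $v$ is the number of available colors minus the number of uncolored neighbors. It never decreases.

A \emph{visit} to $v$ reads its adjacency list and the palettes of $v$ and its neighbors, using $O(\Delta)$ queries. We describe one global coloring, determined by the input and the tape. An object in this description is \emph{local} if it can be computed with $L^{O(1)}$ visits. A procedure that evaluates $L^{O(1)}$ local objects is again local, and we nest such procedures only to constant depth.

Separately introduced random choices are independent. Apart from Lemma~\ref{lem:low}, every probabilistic assertion in the upper bound holds with probability $1-n^{-\omega(1)}$, and we do not repeat this each time. There are polynomially many such assertions, so they hold simultaneously. The tail bounds are listed in Appendix~\ref{app}.

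\subsection{Tools}

\paragraph{Low-degree Instances.}
We use the following result as a black box.

\begin{lemma}[{\cite[Theorem 1.1 and the reductions following it]{Gha22}}]\label{lem:low}
On graphs with at most $n$ vertices and maximum degree $\Delta'$, there is an $\LCA$ for $(\deg+1)$-list coloring that makes $(\Delta'\log n)^{O(1)}$ queries and succeeds with probability $1-1/\operatorname{poly}(n)$.
\end{lemma}

So if an auxiliary instance has degree $L^{O(1)}$, and its vertex membership, adjacency lists and palettes are local, then it has a local solution.

\paragraph{Matchings in Random Subgraphs.}
The next lemma is a standard application of Hall's theorem, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:match}
Take a bipartite graph with $k\le n^2$ vertices on each side. Suppose that every right vertex has at least $b$ neighbors, and every left vertex has at most $b/2$ non-neighbors on the right. If edges are kept independently, each with probability $\Omega(L/b)$, then a perfect matching survives.
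\end{lemma}

\subsection{Our New Technical Ingredients, In a Nutshell}

We start from known ideas. These are the sparse--dense decomposition~\cite{Reed,HSS}, its computation by sampling~\cite{ACK}, and slack generation~\cite{EPS,HKNT}. Vertices with slack are colored by randomly partitioning both vertices and colors, as in~\cite{CFGUZ}. Near-cliques are colored by matching vertices to colors, as in~\cite{ACK}, after making their external degrees polylogarithmically small relative to their size, as in~\cite{FGHKN}. The new difficulty is that a near-clique may need every one of its colors, while we can visit almost none of its vertices.

\paragraph{Ingredient 1 --- Exactly Balanced Buckets.}
A few visits reveal the whole vertex set of a near-clique and a set $P$ of colors that are popular in it. We split both into buckets of polylogarithmic size, each with at least as many colors as vertices. A vertex may enter only a bucket containing one of its few random \emph{anchors}. Its neighbors can therefore rule out almost all conflicts with it without visiting it.

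\paragraph{Ingredient 2 --- Tokens for the Leftover Vertices.}
If there are more vertices than popular colors, each leftover vertex uses either an unpopular color or the color of a non-neighbor. We call these colors its \emph{tokens}. Few vertices compete for any one token, so one random trial suffices unless tokens are very scarce. In that case the remaining instance has low degree. The leftover vertices are those of smallest random rank, and they consider more colors than the others. Rank-dependent list sizes were used earlier in~\cite{AY}.

\paragraph{Ingredient 3 --- Unequal Degrees.}
With unequal degrees, a vertex may gain no slack although it is not a typical member of any near-clique. We show that such a vertex is adjacent to almost all or almost none of each near-clique of comparable size. We color it early, and each near-clique of the first kind reserves a place for it in the appropriate bucket.

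\section{Slack Generation and Graph Decomposition}\label{sec:dec}

\subsection{Slack Generation}

\paragraph{Stage 1.}
Each vertex $u$ \emph{bids} on each color of $\Psi(u)$ independently with probability $p/d_u$. It is \emph{active} if it makes a bid. Its \emph{home color} $\chi(u)$ is a uniformly random bid if it is active, and a uniformly random color of $\Psi(u)$ otherwise. By symmetry, $\chi(u)$ is uniform in $\Psi(u)$ and independent of whether $u$ is active.

A bid of $u$ \emph{wins} if no neighbor $w$ with $d_w\ge d_u$ bids on the same color, which has probability at least $1-p$. An active vertex $u$ takes $\chi(u)$ if this bid wins. The resulting partial coloring is proper and local.

To measure the slack created at a fixed vertex $v$, put
\begin{gather*}
H(c)=\sum_{u\in N(v):\,c\in\Psi(u)}\frac1{d_u},\qquad C=\{c\in\Psi(v):H(c)\le4/p\},\qquad m(u,w)=\frac{|\Psi(u)\cap\Psi(w)\cap C|}{d_ud_w},\\
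Q=\sum_{u\in N(v)}\Bigl(\frac{|\Psi(u)\setminus C|}{d_u}+\sum_{w\in N(v)\setminus N[u]}m(u,w)\Bigr),\qquad q(v)=d_v-|N(v)|+Q.
\end{gather*}

\begin{lemma}\label{lem:slack}
If $q(v)\ge\delta d_v$, then $v$ has slack at least $\sigma d_v$ after Stage 1.
\end{lemma}
\begin{proof}
The initial slack is $d_v-|N(v)|$, so we may assume $Q\ge\delta d_v/2$. Let $X_c$ count the winning bids on $c$ in $N(v)$. Put $Y_c=\lfloor X_c/2\rfloor$ for $c\in\Psi(v)$, put $Y_c=X_c$ otherwise, and let $Y=\sum_cY_c$.

For $c\notin C$, the bound $\E X_c\ge pH(c)/2$ gives $\E Y_c\ge pH(c)/8$. For $c\in C$, consider distinct non-adjacent $u,w\in N(v)$ whose palettes contain $c$. Since $pH(c)\le4$, with probability $\Omega(p^2/(d_ud_w))$ they are the only bidders on $c$ in $N(v)$ and both win. These events are disjoint for different unordered pairs. Hence $\E Y=\Omega(p^2Q)$.

The $Y_c$ are independent. As $\sum_cH(c)\le d_v$ and $H(c)\le d_v/D$, we have $\sum_c\E Y_c^2\le\sum_c(H(c)+H(c)^2)\le2d_v^2/D$. Since $p^4\delta^2D\ge L$, inequality~\eqref{eq:lower} gives $Y=\Omega(p^2\delta d_v)$.

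Thus the winning bids contain $Y$ disjoint groups, each a single bid outside $\Psi(v)$ or two bids on one color. No vertex makes more than $L$ bids, so at least $Y/(2L)$ groups are vertex-disjoint. Independently for each of these, with probability at least $L^{-2}$ its bids become home colors, which adds one to the slack of $v$. The slack is therefore $\Omega(p^2\delta d_v/L^3)$, which exceeds $\sigma d_v$.
\end{proof}

\subsection{Neighborhoods That Generate Little Slack}

Define
\[
\gap(u,w)=1-\frac{\min\{|N[u]\cap N[w]|,\,|\Psi(u)\cap\Psi(w)|\}}{\max\{d_u,d_w\}},\qquad
\zeta(u)=1-\frac1{d_u}\sum_{w\in N[u]}\bigl(1-\gap(u,w)\bigr).
\]
The gap obeys the triangle inequality. Indeed, let $d_u\ge d_w$, $a=\gap(u,v)$, $b=\gap(v,w)$ and $a+b\le1$. Then both intersections for $u,w$ have size at least $(1-a)\max\{d_u,d_v\}+(1-b)d_v-d_v\ge(1-a-b)d_u$.

The next lemma plays the role of the case analysis for slack in~\cite{HKNT}.

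\begin{lemma}\label{lem:struct}
For every $v$,
\[
\sum_{u\in N(v)}\Bigl(1-\frac{|N[u]\cap N(v)|}{d_u}\Bigr)\le3q(v)\qquad\text{and}\qquad\sum_{u\in N(v)}\zeta(u)\le70q(v).
\]
\end{lemma}
\begin{proof}
Write $q=q(v)$. Since $\sum_{c\in C}H(c)\ge d_v-q$,
\[
\sum_{u,w\in N(v)}m(u,w)=\sum_{c\in C}H(c)^2\ge\sum_{c\in C}(2H(c)-1)\ge d_v-2q.
\]
The pairs with $w\notin N[u]$ contribute at most $q$. Put
\[
g(u,w)=\frac{2|\Psi(u)\cap\Psi(w)\cap C|}{d_u+d_w}\le1,\qquad f(u)=1-\frac1{d_u}\sum_{w\in N[u]\cap N(v)}g(u,w).
\]
Then $m(u,w)=\frac12g(u,w)(1/d_u+1/d_w)$, so by symmetry the pairs with $w\in N[u]$ contribute $\sum_{u\in N(v)}(1-f(u))$. Hence $\sum_uf(u)\le3q$, which implies the first claim.

Call $w\in N[u]\cap N(v)$ a \emph{mate} of $u$ if $g(u,w)\ge0.9$. There are at least $(1-10f(u))d_u$ mates. Each satisfies
\begin{equation}\label{eq:mate}
\frac{d_u}{\max\{d_u,d_w\}}\ge\frac{|\Psi(u)\cap\Psi(w)\cap C|}{\max\{d_u,d_w\}}\ge1-2(1-g(u,w))\ge0.8.
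\end{equation}
Let $\nu(u,w)$ count the mates of $u$ outside $N[w]$. For a mate $w$, \eqref{eq:mate} gives $\gap(u,w)\le2(1-g(u,w))+10f(u)+\nu(u,w)/d_u$. Therefore
\[
\zeta(u)\le22f(u)+\sum_{w\text{ mate of }u}\nu(u,w)/d_u^2.
\]
If $w,w'$ are mates of $u$, then by~\eqref{eq:mate} they share at least $0.6d_u$ colors of $C$, and $d_w,d_{w'}\le1.25d_u$. So $1/d_u^2\le4m(w,w')/d_w$. An ordered non-adjacent pair $(w,w')$ is counted by at most $d_w$ vertices $u$. Summing over $u$ gives $\sum_u\zeta(u)\le66q+4q$.
\end{proof}

\subsection{The Decomposition}

\begin{lemma}\label{lem:dec}
One can construct vertex sets called \emph{clusters}, each cluster $K$ having a \emph{leader} $y$ and a \emph{core} $K^\circ\subseteq K$, and label every vertex outside all cores \emph{early} or \emph{late}, so that the following hold with $d=d_y$.
\begin{enumerate}[label=(\alph*)]
\item $|K|=(1\pm O(\eps))d$ and $|K\setminus K^\circ|=O(\eps d)$. Each $z\in K$ has $d/2\le d_z\le\Lambda d$ and $|K\setminus N[z]|=O(\eps d)$.
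\item Cores are disjoint. Each $v\in K^\circ$ has $|N(v)\setminus K^\circ|+|\Psi(v)\triangle\Psi(y)|=O(\eps d)$.
\item A late vertex $v$ has $q(v)\ge\delta d_v$. An early vertex $v$ has $O(\eps d_v)$ neighbors outside the cores.
\item Suppose that $d_z\le\Lambda d$, and that $z$ lies in another core or is an early vertex outside $K$. Then $z$ has $O(\eps\Lambda d)$ neighbors in $K$. In particular, $K$ meets no other core.
\item The type of a vertex (core, early or late) is local. For $v\in K^\circ$, so are $y$, $K$, $K^\circ$ and the palettes of all members of $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each vertex $v$ \emph{polls} $L/\eps^2$ independent uniform elements of $N[v]$. This estimates the density of any fixed subset of $N[v]$ within $\eps$. Let $F(v)=\{u\in N[v]:\gap(u,v)\le\eps\}$. Call $v$ \emph{dense} if its estimate of $|F(v)|/d_v$ is at least $1-3\eps$. Then $|F(v)|\ge(1-2\eps)d_v$ implies that $v$ is dense, which in turn implies $|F(v)|\ge(1-4\eps)d_v$.

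If $y,y'$ are dense and $\gap(y,y')\le1/2$, then $F(y)$ meets $F(y')$, so $\gap(y,y')\le2\eps$. Thus having gap at most $1/2$ is an equivalence relation on dense vertices. Each vertex $v$ becomes a \emph{seed} with probability $L/d_v$. In each class that contains a seed, the seed of smallest identifier is a leader.

For dense $y$ and $d=d_y$, let $K(y)$ consist of all $z$ with $d_z\le\Lambda d$ that lie in $N[w]$ for at least a $1-4\eps$ fraction of the vertices $w$ polled by $y$. Let
\[
K^\circ(y)=\{z\in K(y):|\Psi(z)\cap\Psi(y)|\ge(1-3\eps)\max\{d_z,d\}\}.
\]
The clusters and cores are these sets for the leaders $y$.

Each term of the outer sum defining $Q$ is at most $1+4/p$, and is computed by visiting $v$ and $u$. So a further sample of $L^{O(1)}$ neighbors estimates $q(v)/d_v$ within $\delta$. A vertex outside the cores is late if this estimate is at least $2\delta$, and early otherwise.

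\medskip\noindent\textbf{(a) and (b):}
Every $z$ with $d_z\le\Lambda d$ and $|N[y]\setminus N[z]|\le3\eps|N[y]|$ belongs to $K$. Hence $\gap(z,y)\le3\eps$ implies $z\in K^\circ$, and $F(y)\subseteq K^\circ$. Conversely, each $z\in K$ has $|N[y]\setminus N[z]|\le5\eps d$, so $|N[z]\cap F(y)|\ge(1-9\eps)d$. Each vertex of $F(y)$ has at most $2\eps d$ neighbors outside $N[y]$. Counting edges gives $|K\setminus N[y]|\le3\eps d$, and so $|K\setminus F(y)|\le7\eps d$. All the size bounds follow. Core vertices have gap at most $12\eps$ from $y$, so the cores of different leaders are disjoint.

\medskip\noindent\textbf{(c):}
The claim for late vertices is immediate. Next, we show that every $u$ with $\zeta(u)\le\eps^2/4$ is in a core. By Markov's inequality, $F'=\{w\in N[u]:\gap(u,w)\le\eps/2\}$ has size at least $(1-\eps/2)d_u$. Each $w\in F'$ is dense, because $F(w)\supseteq F'\cap N[w]$ has size at least $(1-\eps)d_u\ge(1-2\eps)d_w$. Some vertex of $F'$ is a seed. So $u$ has gap at most $3\eps$ from a leader, and is in its core. An early vertex $v$ has $q(v)\le3\delta d_v$, so Lemma~\ref{lem:struct} leaves it $O(\delta d_v/\eps^2)=O(\eps d_v)$ neighbors outside the cores.

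\medskip\noindent\textbf{(d):}
If $z$ is in another core, use (b) for that core together with $|K\setminus K^\circ|=O(\eps d)$. Suppose that $z$ is early and has more than $\eps d$ neighbors in $F(y)$. By Lemma~\ref{lem:struct}, one such neighbor $u$ has $|N[u]\setminus N(z)|\le(9\delta\Lambda/\eps)d_u\le\eps d$. Then $|N[y]\setminus N[z]|\le2\eps d$, so $z\in K$. An early vertex outside $K$ thus has at most $8\eps d$ neighbors in $K$.

\medskip\noindent\textbf{(e):}
The sets $K(y)$ and $K^\circ(y)$ are found by visiting $y$ and the vertices it polled. Given $z$, visit each $w$ polled by $z$ that has $d_w\le2d_z$, and list the $O(L)$ seeds $y\in N[w]$ with $d_y\ge d_z/2$. Keep those that are dense and have $\gap(z,y)\le1/4$. They are pairwise equivalent. For the smallest kept seed $y$, if there is one, test whether $z\in K^\circ(y)$.

Suppose that $z\in K^\circ(y')$ for some dense $y'$. Every dense seed $y''$ equivalent to $y'$ has $\gap(z,y'')\le14\eps$. The poll of $z$ therefore meets $F(y'')$, and $y''$ is kept. So the smallest kept seed is the leader of this class. It follows that the test succeeds exactly when $z$ is in a core, and then it identifies the leader.
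\end{proof}

We fix the decomposition from now on. It is independent of Stage 1.

\section{Coloring of Clusters via Balanced Buckets}

\subsection{Sampling the Colors}

Hash each color $c$ to a uniform point $h(c)\in[0,1)$. A \emph{$k$-cell} is a dyadic interval with length in $(s/(2k),s/k]$. We identify it with the set of colors hashed into it. Every $d_u$-cell contains between $s/4$ and $2s$ colors of $\Psi(u)$. The $d_u$-cell containing $\chi(u)$ is the \emph{home cell} of $u$. Each vertex $u$ also has the following random data.
\begin{description}
\item[Anchors:] the point $h(\chi(u))$, and the points of a Poisson process of rate $L$ on $[0,1)$.
\item[Coins:] two coins for every color, each showing heads with probability $L^3/s$.
\item[Samples:] $S_1(u)$ consists of the colors of $\Psi(u)$ in the home cell whose first coin is heads. $S_2(u)$ consists of the colors of $\Psi(u)$ hashed within $4s/d_u$ of an anchor whose second coin is heads. Put $S(u)=S_1(u)\cup S_2(u)$.
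\item[Rank and marks:] a uniform \emph{rank} $r(u)\in[0,1]$, and a uniform \emph{mark} $\tau(u,c)\in[0,1]$ for every color $c$. We call $u$ \emph{low} if $r(u)\le p$.
\end{description}
All of this is computable from the tape and $\Psi(u)$, without visiting $u$. We have $|S(u)|=O(L^4)$. Any fixed vertex set $X$ has $O(p|X|+L)$ vertices that are active or low.

\begin{lemma}\label{lem:load}
Fix $h$ and the set of active vertices. Let $X$ be a set of vertices and $U$ a set of colors.
\begin{enumerate}[label=(\roman*)]
\item If $X,U$ are chosen independently of the samples of $X$, then
\[
\sum_{u\in X}|S(u)\cap U|=O\Bigl(L^4|U|\sum_{u\in X}\frac1{d_u}+L^5\Bigr).
\]
\item If $X,U$ are chosen independently of the marks of $X$, then $O(\alpha|X||U|+L)$ colors $c\in U$ have $\tau(u,c)\le\alpha$ for some $u\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
A given point is within $4s/d_u$ of an anchor of $u$ with probability $O(Ls/d_u)$. So $\Pr[c\in S(u)]=O(L^4/d_u)$. For (i), truncate the independent terms at $O(L^4)$ and apply~\eqref{eq:chernoff}. For (ii), apply~\eqref{eq:chernoff} over the colors.
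\end{proof}

\subsection{Coloring the Early Vertices}

\paragraph{Stage 2.}
Each uncolored early vertex $z$ takes the smallest $c\in S_1(z)$ that meets three conditions.
\begin{enumerate}[label=(E\arabic*)]
\item $c$ is not the home color of an active neighbor.
\item $c\notin S_1(u)$ for early neighbors $u$ with $d_u\ge d_z$, and $c\notin S_2(u)$ for core neighbors $u$ with $d_u\ge\Lambda d_z$.
\item $\tau(u,c)>L\Lambda/d_z$ for every low neighbor $u$.
\end{enumerate}

\begin{lemma}
Stage 2 colors all remaining early vertices. It is proper and local.
\end{lemma}
\begin{proof}
Consider the colors of $\Psi(z)$ in any $d_z$-cell. Condition (E1) concerns $O(pd_z)$ colors chosen independently of $h$, so it excludes $O(ps)$ colors in the cell. The vertices in (E2) have $\sum1/d_u=O(\eps+1/\Lambda)$ by Lemma~\ref{lem:dec}(c). By Lemma~\ref{lem:load}, (E2) and (E3) exclude $O(L^4s/\Lambda+pL\Lambda s)=o(s)$ colors. So at least $s/8$ colors remain in the home cell. They are determined independently of the first coins of $z$, and hence one of them is in $S_1(z)$.

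Properness follows from (E1) and (E2). To test a color $c$, we need only the types of those neighbors $u$ with $d_u\ge d_z$ and $c\in S(u)$. There are $O(L^5)$ of them by Lemma~\ref{lem:load}(i).
\end{proof}

\subsection{Popular Colors}

Fix a cluster $K$ with leader $y$. Put $d=d_y$ and $\theta=2L\Lambda/d$. By a \emph{cell} we now mean a $(d/2)$-cell. There are at most $\eps d$ cells, and each contains between $s/2$ and $4s$ colors of $\Psi(y)$. The home cell of any member of $K$ lies inside one cell. A member of $K$ is \emph{free} if it is in $K^\circ$ and inactive, and \emph{pinned} otherwise. There are $O(pd)$ pinned members.

For $v\in K^\circ$, let $\Ext(v)=N(v)\setminus K$. Obtain $\Psi'(v)$ from $\Psi(v)$ by deleting, for each $z\in\Ext(v)$:
\begin{itemize}
\item the color $\chi(z)$, if $z$ is active;
\item the set $S(z)$, if $d_z>\Lambda d$;
\item all colors $c$ with $\tau(z,c)\le\theta$, if $z$ is low.
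\end{itemize}
One visit to $v$ determines $\Psi'(v)$. Obtain $\Psi''(v)$ from $\Psi'(v)$ by also deleting $S(z)$ for each early or core vertex $z\in\Ext(v)$ with $d_z>d_v/\Lambda$.

Draw $L^5$ independent uniform vertices $w\in K^\circ$. Let $P$ be the set of colors that lie in $\Psi'(w)$ for at least a fraction $L^{-2}$ of the draws.

\begin{lemma}\label{lem:pop}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item For $v\in K^\circ$, the sets $\Psi(y),\Psi(v),\Psi'(v),\Psi''(v),P$ differ in $O(L^{15})$ colors in each cell, and hence in $O(L^{-25}d)$ colors overall.
\item Each $c\notin P$ lies in $\Psi'(v)$ for $O(d/L^2)$ vertices $v\in K^\circ$.
\item Each $c\in P$ lies in $\Psi''(v)$ for $\Omega(d/L^2)$ free members $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\Psi(v)\triangle\Psi(y)$ and the home colors of $\Ext(v)$ comprise $O(\eps d)$ colors chosen independently of $h$. So $O(L)$ of them fall in each cell. By Lemma~\ref{lem:load}, the other deletions remove $O(L^4\Lambda)=O(L^{13})$ colors of $\Psi(v)$ from each cell. Every color of $P\triangle\Psi(y)$ lies in $\Psi'(w)\triangle\Psi(y)$ for at least a fraction $L^{-2}$ of the draws. Averaging proves (i).

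The draws estimate the frequency of each color among the sets $\Psi'(v)$ within $L^{-2}/2$. This gives (ii), and shows that each $c\in P$ lies in $\Omega(d/L^2)$ of these sets. For any color $c$, the number of $v$ with $c\in\Psi'(v)\setminus\Psi''(v)$ is at most
\[
\sum_z\mathbf 1[c\in S(z)]\cdot|N(z)\cap K^\circ|,
\]
where $z$ ranges over the early and core vertices outside $K$ with $d/(2\Lambda)<d_z\le\Lambda d$. Given $h$, the terms are independent. Each is $O(\eps\Lambda d)$ by Lemma~\ref{lem:dec}(d). Since $O(\eps d^2)$ edges leave $K^\circ$, the mean is $O(\eps L^4\Lambda d)$. Hence the sum is $O(L^{-27}d)$. Discarding also the pinned members gives (iii).
\end{proof}

\subsection{Forming and Coloring the Buckets}

\paragraph{The Buckets.}
Let $x=\max\{0,|K|-|P|\}=O(L^{-25}d)$. The \emph{leftover set} $R$ consists of the $x$ free members of smallest rank. Since $P$ does not depend on the ranks of members,
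\begin{equation}\label{eq:rank}
r(v)=O((x+L)/d)\qquad\text{for all }v\in R.
\end{equation}
In particular, all vertices of $R$ are low.

By a fixed rule, choose for each cell $I$ an integer $n_I$ with $s/4\le n_I\le|P\cap I|$, so that $\sum_In_I=\min\{|K|,|P|\}$. Lemma~\ref{lem:pop}(i) makes this possible. We partition $K\setminus R$ into \emph{buckets} $B_I$ of sizes $n_I$.

A pinned member goes to the cell containing its home color. Each cell receives $O(ps)$ of these, which leaves between $s/5$ and $5s$ seats. Cut the interval $I$ into equal pieces, one per seat. Each piece has length at least $1/(5d)$. Join a free member outside $R$ to a seat if it has a Poisson anchor in that piece. These edges occur independently, each with probability $\Omega(L/d)$. By Lemma~\ref{lem:match}, applied to a complete bipartite graph, a perfect matching exists. We use the tape to choose one uniformly at random.

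Every member of $B_I$ now has an anchor in $I$. Moreover, the sets $P$, $\Psi'(v)$ and $\Psi''(v)$ do not depend on the ranks or anchors of members, and the construction treats the free members symmetrically. So, conditioned on these sets and on the home colors of the pinned members, $R$ is a uniformly random set of free members of its size. The same is true of the free part of each $B_I$. Lemmas~\ref{lem:pop} and~\ref{lem:dec}(a) now give two properties.
\begin{enumerate}[label=(B\arabic*)]
\item Each $c\in P\cap I$ lies in $\Psi''(v)$ for $\Omega(s/L^2)$ free vertices $v\in B_I$.
\item For each $c\notin P$ and each $w\in K$, the sets $\{u\in R:c\in\Psi'(u)\}$ and $R\setminus N[w]$ have size $O(x/L^2+L)$.
\end{enumerate}

\paragraph{Stage 3.}
For each cell $I$ we choose an injection $\varphi:B_I\to P\cap I$ by a fixed rule. The members of $B_I$ that are already colored are pinned, and their colors lie in $I$. First, each color of $P\cap I$ held by such members is assigned to one of its holders. Then every remaining $v\in B_I$ is assigned a remaining color whose second coin at $v$ is heads. If $v$ is an uncolored core vertex, we require $\varphi(v)\in\Psi''(v)$, and $v$ takes the color $\varphi(v)$. For the other remaining vertices, $\varphi(v)$ is only a placeholder.

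\begin{lemma}\label{lem:stage3}
The injections exist. Stage 3 is proper and local, and each vertex $v$ that it colors receives a color of $S_2(v)$. The sets $P$, $R$, $B_I$ and the restriction of $\varphi$ to any bucket are local.
\end{lemma}
\begin{proof}
Form the bipartite graph of permitted pairs between the remaining vertices and the remaining colors, ignoring the coins. Add dummy vertices adjacent to all colors to equalize the sides. Every vertex misses $O(L^{15})$ colors, and every color has $\Omega(s/L^2)$ neighbors by (B1).

This graph does not depend on the second coins of members of $K$. Indeed, $P$ and the sets $\Psi''(v)$ use only samples from outside $K$. In Stage 2, a member consults $S_2(u)$ only for core vertices with $d_u\ge\Lambda d/2$, and these lie outside $K$ by Lemma~\ref{lem:dec}(b,d). The coins keep each edge with probability $L^3/s$, so Lemma~\ref{lem:match} gives $\varphi$. For a core vertex $v$, a cell has length at most $2s/d\le4s/d_v$. So a color taken by $v$ in this stage lies in $S_2(v)$.

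There is no conflict inside $K$ by construction. Let $v$ be colored in Stage 3, and let $z\in\Ext(v)$ be colored.
\begin{itemize}
\item If $z$ was colored in Stage 1, its color is not in $\Psi'(v)$.
\item If $z$ was colored in Stage 2, then either $d_z>d_v/\Lambda$ and $v$ avoids $S(z)$, or $z$ avoids $S_2(v)$ by (E2).
\item If $z$ was colored in Stage 3, then $v\in\Ext(z)$ by Lemma~\ref{lem:dec}(d). Whichever of the two has the smaller palette avoids the sample of the other, and both do so in case of a tie.
\end{itemize}

The sets $P$, $R$ and $B_I$ are computed from Lemma~\ref{lem:dec}(e), the tape, and $L^5$ visits. To find $\varphi$ on a bucket, compute the earlier colors of its $O(s)$ members, and the sets $\Psi''(v)\cap I$ of its core members. For the latter we need the types of the $z\in\Ext(v)$ with $d_z>d_v/\Lambda$ whose samples meet $\Psi(v)\cap I$. There are $O(L^{13})$ of them by Lemma~\ref{lem:load}(i).
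\end{proof}

\section{Coloring the Leftover and Late Vertices}\label{sec:rest}

\subsection{Leftover Vertices with Many Tokens}

Suppose that $x>0$. Then $|B_I|=|P\cap I|$ for all $I$, and $\varphi$ is a bijection from $K\setminus R$ to $P$. For $v\in R$, put
\[
a_v=|K\setminus N[v]|,\qquad e_v=|\Ext(v)|,\qquad t_v=a_v+|\Psi(v)\setminus P|.
\]
From $d_v\ge|N[v]|=|K|-a_v+e_v$ and Lemma~\ref{lem:pop}(i) we obtain
\begin{equation}\label{eq:t}
x+e_v\le t_v=O(L^{-25}d).
\end{equation}
A cell $I$ is \emph{open} for $v$ if it meets $\Psi(v)\setminus P$, or if $B_I$ contains a non-neighbor of $v$. At most $t_v$ cells are open. Let $T(v)$ be the set of colors of $\Psi(v)$ in open cells. It is local and has size $O(st_v)$.

In this subsection we assume $t=t_v\ge L^{20}$. Let $Z(v)$ consist of:
\begin{itemize}
\item the home colors of the active neighbors of $v$;
\item the sets $S(u)$, for $u\in\Ext(v)$ with $d_u\ge\Lambda t$ and for $u\in N(v)\cap(K\setminus K^\circ)$;
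\item the colors $c$ with $\tau(u,c)\le\theta$ for some low neighbor $u$.
\end{itemize}
A \emph{token} of $v$ is a color $c\in\Psi(v)\setminus Z(v)$ such that $c\notin P$ or $\varphi^{-1}(c)\notin N[v]$. All tokens lie in $T(v)\cap\Psi'(v)$.

\begin{lemma}\label{lem:tokens}
The vertex $v$ has at least $t/2$ tokens.
\end{lemma}
\begin{proof}
Fix $h$, the ranks, and the set of active vertices. Then $P$ is determined by its $L^5$ draws and by three kinds of data of vertices outside $K$: home colors of active vertices, samples of vertices with $d_u>\Lambda d$, and marks.

\medskip\noindent\textbf{Colors outside $P$:}
Let $U=\Psi(v)\setminus P$. We show that $|U\cap Z(v)|=o(t)$. For the contributions that may be correlated with $P$, we bound the loss in the whole fixed set $\Psi(v)$.
\begin{itemize}
\item The home colors and samples of active vertices of $\Ext(v)$ contribute $O(L^4(pe_v+L))$ colors.
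\item The samples of vertices of $\Ext(v)$ with $d_u>\Lambda d$ contribute $O(L^4e_v/\Lambda+L^5)$, by Lemma~\ref{lem:load}(i).
\item The marks of low vertices of $\Ext(v)$ contribute $O(L\Lambda(pe_v+L))$, by Lemma~\ref{lem:load}(ii).
\end{itemize}
Each bound is $o(t)$ by~\eqref{eq:t}.

Now condition on the data determining $P$, which fixes $U$, $t$ and $R$. The other contributions to $Z(v)$ are still unexposed. The remaining samples come from vertices with $\sum1/d_u\le e_v/(\Lambda t)+O(\eps)=O(1/\Lambda)$, so they cover $O(L^4t/\Lambda+L^5)$ colors of $U$. The home colors of active members cover $O(pt+L)$. The marks of low members cover $O(pL\Lambda t+L)$. Again each bound is $o(t)$.

\medskip\noindent\textbf{Colors of non-neighbors:}
Let $U'=P\setminus(\Psi(v)\setminus Z(v))$. Adding the bounds for $P\setminus\Psi(v)$ and for the three parts of $Z(v)\cap\Psi(v)$ gives
\[
|U'|=O(L^{-25}d+pd+\eps L^4d+pL\Lambda d)=O(d/L^5).
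\]
This set does not depend on the anchors or coins of the vertices in $K\setminus N[v]$.

Call $w\in K\setminus N[v]$ \emph{bad} if some color of $U'$ lies in a cell containing an anchor of $w$ and has a coin showing heads at $w$. These events are independent, and each has probability $O(|U'|L^4/d)=O(1/L)$. Hence only $O(a_v/L+L)$ of these vertices $w$ are bad, active or low. Any other $w$ lies outside $R$. As it is inactive, $\varphi(w)$ is either its Stage 2 color or was assigned through a second coin. Since $w$ is not bad, $\varphi(w)\notin U'$, so $\varphi(w)$ is a token. These tokens are distinct.

In total there are at least $|U|+a_v-o(t)\ge t/2$ tokens.
\end{proof}

\paragraph{Stage 4.}
A neighbor $u$ of $v$ is a \emph{rival} for a token $c$ in each of the following cases:
\begin{itemize}
\item $u\in\Ext(v)$ and $u$ is low;
\item $u\in R$, $c\notin P$ and $c\in\Psi'(u)$;
\item $u\in R$, $c\in P$ and $\varphi^{-1}(c)\notin N[u]$.
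\end{itemize}
Each $v\in R$ with $t_v\ge L^{20}$ takes its smallest token $c$ such that $\tau(v,c)\le L/t_v$ and $\tau(u,c)>L/t_v$ for all rivals $u$.

\begin{lemma}
Such a token exists. Stage 4 is proper and local.
\end{lemma}
\begin{proof}
Condition on all randomness other than the marks, and on $\min\{\tau(u,c),\theta\}$ for all $u,c$. This determines the Stage 2 colors of the members $z\in K$, since $L\Lambda/d_z\le\theta$. So it determines $\varphi$, the tokens and the rivals.

By (B2) and~\eqref{eq:t}, a token $c$ has $O(pe_v+x/L^2+L)=O(t/L^2)$ rivals. They are low neighbors of $v$ and $c\notin Z(v)$, so their marks on $c$ are independent and uniform in $(\theta,1]$. With probability $1-O(1/L)$ they all exceed $L/t$. By~\eqref{eq:t}, the mark $\tau(v,c)$ is at most $L/t$ with probability at least $L/t-\theta\ge L/(2t)$. So the tokens qualify independently, each with probability at least $L/(4t)$. By Lemma~\ref{lem:tokens}, none qualifies with probability at most $e^{-L/8}$.

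Suppose that $v$ takes $c$. Neighbors colored in Stage 1 have colors in $Z(v)$. So do the neighbors in $K$ colored in Stage 2, and the vertices $u\in\Ext(v)$ with $d_u\ge\Lambda t$ colored in Stage 2 or 3. A neighbor $u\in K$ colored in Stage 3 has $\varphi(u)\ne c$ by the definition of a token.

Next let $u\in\Ext(v)$ have $d_u<\Lambda t$. Then $v$ is a low neighbor of $u$ with $\tau(v,c)<L\Lambda/d_u$. So $u$ avoids $c$ in Stage 2 by (E3), and in Stage 3 because $c\notin\Psi'(u)$.

Finally, suppose that adjacent $u,v$ both take $c$ in Stage 4, with $t_v\le t_u$. Then $u$ is a rival of $v$ for $c$, and $\tau(u,c)\le L/t_u\le L/t_v$. This is a contradiction.

For locality, note that $T(v)$, $t$ and $R$ do not depend on the marks of members. So $O(sL)$ colors $c\in T(v)$ have $\tau(v,c)\le L/t$. For each of them, $O(L)$ vertices $u\in R$ have $\tau(u,c)\le L/t$, since $x\le t$. Deciding whether $c$ qualifies takes a visit to $v$, visits to these vertices, and the evaluation of $\varphi$ on at most one bucket.
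\end{proof}

\subsection{Leftover Vertices with Few Tokens}

\paragraph{Stage 5.}
Let $W$ be the set of leftover vertices with $t_v<L^{20}$, taken over all clusters. For $v\in W$, let $\Gamma(v)$ be $N(v)$ minus the buckets of the cells that are not open for $v$.

For each such cell $I$ we have $B_I\subseteq N(v)$ and $|\Psi(v)\cap I|\le|P\cap I|=|B_I|$. Subtracting these inequalities from $|\Psi(v)|>|N(v)|$ gives
\[
|\Gamma(v)|<|T(v)|=O(sL^{20}).
\]
Every vertex of such a bucket $B_I$ either has a color in $I$ or is an uncolored late vertex. So all neighbors of $v$ that hold a color of $T(v)$, and all its neighbors in $W$, belong to $\Gamma(v)$.

Give each $v\in W$ the palette $T(v)$ minus the colors used on $\Gamma(v)$. This is a local $(\deg+1)$-list coloring instance on $W$ of degree $L^{O(1)}$. We solve it by Lemma~\ref{lem:low}.

\subsection{Late Vertices}

Every vertex $v$ that is still uncolored is late, so it has slack at least $\sigma d_v$ by Lemma~\ref{lem:slack}. To test availability, we use the sets
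\[
\Phi(u)=\{\chi(u)\}\cup S(u)\cup\{c\in\Psi(u):r(u)\,\tau(u,c)\le L^{21}/d_u\},
\]
which are computable without visiting $u$.

If $u$ is colored, then its color is in $\Phi(u)$. For Stages 1--3 we have seen this, and for Stages 4 and 5 it follows from~\eqref{eq:rank} and~\eqref{eq:t}. A product of two independent uniform variables is at most $a$ with probability $a(1+\ln(1/a))$, so $\E|\Phi(u)|=O(L^{22})$. Given $h$, the sets $\Phi(u)$ are independent. Hence, for a fixed $\kappa=L^{O(1)}$,
\begin{equation}\label{eq:phi}
\sum_{u\in N(v)}|\Phi(u)\cap\Psi(v)|\le\kappa d_v\qquad\text{for all }v.
\end{equation}

Call $c\in\Psi(v)$ \emph{good} if it is available and lies in $\Phi(u)$ for at most $2\kappa/\sigma$ neighbors $u$. Goodness is local: count these neighbors, and compute their colors if there are few enough. By~\eqref{eq:phi}, an uncolored vertex $v$ with $k$ uncolored neighbors has at least $k+\sigma d_v/2$ good colors.

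\paragraph{Stage 6.}
Say that $v$ is in \emph{band} $i\ge1$ if $D^i\le d_v<D^{i+1}$. We first color the even bands. Let $\mu_i$ be the power of two in $(\sigma^{-3}D^{-i}/2,\ \sigma^{-3}D^{-i}]$. Each vertex $v$, in band $i$ say, picks a uniform dyadic interval $J(v)\subseteq[0,1)$ of length $\mu_i$. Let $J'(v)$ be $J(v)$ minus the intervals of its neighbors in bands $i+2$ and higher. Hash the colors to $[0,1)$ by a fresh function $h'$.

Form an instance on the uncolored vertices of the even bands. The palette of $v$ consists of its good colors $c$ with $h'(c)\in J'(v)$. Two neighbors are joined if they are in the same band and picked the same interval.

\begin{lemma}
This is a local $(\deg+1)$-list coloring instance of degree $L^{O(1)}$. Any solution of it properly extends the current coloring.
\end{lemma}
\begin{proof}
Neighbors that are not joined have disjoint palettes, which gives the second claim. Let $v$ be in band $i$ with $k$ uncolored neighbors, and put $M=\mu_id_v\in[\sigma^{-3}/2,\ \sigma^{-3}D]$.

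There are $O(M)$ neighbors in bands $i$ and higher whose intervals lie in $J(v)$. So $J(v)\setminus J'(v)$ has measure $O(M\mu_{i+2})=O(\sigma^2\mu_i)$. Exposing $h'$ last, we see that the new palette of $v$ has size at least
\[
\mu_ik+\sigma M/2-O(\sigma^2M)-O(\sqrt{ML}).
\]
The new degree of $v$ is at most $\mu_ik+O(\sqrt{ML})$. This is smaller, since $\sigma^2M\ge1/(2\sigma)=\omega(L)$. Computing the palette and the adjacency list requires testing $O(M)$ colors and $O(M)$ neighbors.
\end{proof}

Solve this instance by Lemma~\ref{lem:low}. Then add to each $\Phi(u)$ the $O(\sigma^{-3}D)$ colors $c\in\Psi(u)$ with $h'(c)\in J(u)$. These sets again contain the current colors, and~\eqref{eq:phi} holds with a larger $\kappa=L^{O(1)}$. No slack has decreased. So the same procedure, with fresh randomness, colors the odd bands.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Stages 1--6 give a proper local coloring of all vertices with $d_v\ge D$. Each deleted vertex has degree less than $D$. It computes the colors of its colored neighbors and removes them from its palette. This leaves a local $(\deg+1)$-list coloring instance of degree less than $D$, which we solve by Lemma~\ref{lem:low}.

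The local procedures are nested to constant depth. So a run makes $L^{O(1)}$ visits and $\Delta\cdot\log^{O(1)}n$ queries, and we abort any run that exceeds this budget. Lemma~\ref{lem:low} is used four times, each time with fresh randomness. All other failure events have total probability $n^{-\omega(1)}$.
\end{proof}

\section{The Lower Bound}\label{sec:lb}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take $2\lfloor n/(4(\Delta-1))\rfloor$ disjoint copies of $K_{\Delta-1,\Delta-1}$, and add isolated vertices to reach $n$ vertices. Let $X$ be the union of the left sides. Its size $N$ is even and at least $n/4$. Add a uniformly random perfect matching on $X$. In each adjacency list, insert the matching edge at an independent uniform position. By averaging over the tape, it suffices to show that a deterministic algorithm with at most $\Delta/10$ queries and $k\le n/1000$ colors succeeds with probability less than $1/2$.

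Let $X'$ be the set of vertices of $X$ whose run reads no matching edge. Until a matching edge is read, each query finds one with probability at most $1/(0.9\Delta)$. So $\Pr[v\notin X']\le1/9$ for $v\in X$, and $|X'|\ge N/2$ with probability at least $7/9$. The set $X'$ and its colors depend only on the positions. They are therefore independent of the matching.

Suppose that $|X'|\ge N/2$, and expose $\lceil N/8\rceil$ matching edges one at a time. Before each step, at least $N/4$ vertices of $X'$ are unmatched, and at least $N/(4k)$ of them share a color. Expose the partner of one of these. It is another of them with probability at least $(N/(4k)-1)/N\ge1/(8k)$. So the algorithm succeeds with probability at most $2/9+e^{-N/(64k)}<1/2$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ARVX} N. Alon, R. Rubinfeld, S. Vardi, and N. Xie. Space-efficient local computation algorithms. SODA 2012.
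\bibitem{ACK} S. Assadi, Y. Chen, and S. Khanna. Sublinear algorithms for $(\Delta+1)$ vertex coloring. SODA 2019.
\bibitem{AY} S. Assadi and H. Yazdanyar. Simple sublinear algorithms for $(\Delta+1)$ vertex coloring via asymmetric palette sparsification. arXiv:2502.17629.
\bibitem{CFGUZ} Y.-J. Chang, M. Fischer, M. Ghaffari, J. Uitto, and Y. Zheng. The complexity of $(\Delta+1)$ coloring in congested clique, massively parallel computation, and centralized local computation. PODC 2019. arXiv:1808.08419.
\bibitem{CCDM} S. Coy, A. Czumaj, P. Davies, and G. Mishra. Optimal (degree+1)-coloring in congested clique. ICALP 2023.
\bibitem{EPS} M. Elkin, S. Pettie, and H.-H. Su. $(2\Delta-1)$-edge-coloring is much easier than maximal matching in the distributed setting. SODA 2015.
\bibitem{FGHKN} M. Flin, M. Ghaffari, M. M. Halld\'orsson, F. Kuhn, and A. Nolin. A distributed palette sparsification theorem. SODA 2024. arXiv:2301.06457.
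\bibitem{FHK} P. Fraigniaud, M. Heinrich, and A. Kosowski. Local conflict coloring. FOCS 2016.
\bibitem{FK26} M. Fuchs and F. Kuhn. Distributed $(\Delta+1)$-coloring in $O(\sqrt\Delta+\log^*n)$ rounds. arXiv:2610.16575.
\bibitem{Gha22} M. Ghaffari. Local computation of maximal independent set. FOCS 2022. arXiv:2210.01104.
\bibitem{HKNT} M. M. Halld\'orsson, F. Kuhn, A. Nolin, and T. Tonoyan. Near-optimal distributed degree+1 coloring. STOC 2022.
\bibitem{HSS} D. G. Harris, J. Schneider, and H.-H. Su. Distributed $(\Delta+1)$-coloring in sublogarithmic rounds. J. ACM 65(4), 2018.
\bibitem{Reed} B. Reed. $\omega$, $\Delta$, and $\chi$. J. Graph Theory 27(4), 1998.
\bibitem{RTVX} R. Rubinfeld, G. Tamir, S. Vardi, and N. Xie. Fast local computation algorithms. ICS 2011.
\end{thebibliography}

\appendix
\section{Probabilistic Tools}\label{app}

\paragraph{Chernoff Bound.}
Let $X$ be a sum of independent variables in $[0,b]$, or a hypergeometric variable with $b=1$. Bernstein's inequality gives
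\begin{equation}\label{eq:chernoff}
\Pr\Bigl[|X-\E X|>\sqrt{bL\,\E X}+bL\Bigr]\le e^{-\Omega(L)}=n^{-\omega(1)}.
\end{equation}

\paragraph{Hoeffding's Inequality.}
The average of $\Omega(L/\eta^2)$ independent variables in $[0,1]$ is within $\eta$ of its mean, except with probability $e^{-\Omega(L)}$.

\paragraph{Lower Tail from Second Moments.}
Let $Y=\sum_iY_i$ with independent $Y_i\ge0$. The inequality $e^{-z}\le1-z+z^2/2$ for $z\ge0$ gives $\E e^{-\lambda Y}\le\exp(-\lambda\E Y+\frac{\lambda^2}2\sum_i\E Y_i^2)$. Optimizing over $\lambda>0$,
\begin{equation}\label{eq:lower}
\Pr[Y\le\E Y/2]\le\exp\Bigl(-\frac{(\E Y)^2}{8\sum_i\E Y_i^2}\Bigr).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
If no perfect matching survives, Hall's theorem gives nonempty sets $X$ on the left and $Y$ on the right, with $|X|+|Y|=k+1$ and no surviving edge between them. Let $i=\min\{|X|,|Y|\}$.

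If $|Y|\ge3b/4$, then each vertex of $X$ originally had at least $b/4$ neighbors in $Y$. Otherwise fewer than $3b/4$ left vertices lie outside $X$, so each vertex of $Y$ had at least $b/4$ neighbors in $X$. In both cases at least $ib/4$ edges were deleted, which has probability $e^{-\Omega(iL)}$. There are at most $2k^{2i}$ pairs $(X,Y)$ for a given $i$, and $\sum_{i\ge1}2k^{2i}e^{-\Omega(iL)}=n^{-\omega(1)}$.
\end{proof}

\end{document}
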